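\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\id}{\textup{id}_{\R}}
\newcommand{\supp}{\textup{supp}}

\begin{document}

\title{Sticky particle flows from a comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sticky particle system describes mass on a line which moves freely except for perfectly inelastic collisions. Hynd constructed Lagrangian coordinates for this system, together with an energy inequality and two estimates on the distance between trajectories, as a limit of finite particle systems. We give a short proof of his theorem that uses no approximation. It rests on one property of the projection onto nondecreasing functions: if two functions differ by a nondecreasing function, then so do their projections. We verify this property with a single test function.
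\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
This note concerns the {\it sticky particle system} (SPS)
\begin{equation}\label{SPS}
\begin{cases}
\hspace{.27in}\partial_t\rho +\partial_x(\rho v)=0\\
\partial_t(\rho v) +\partial_x(\rho v^2)=0
\end{cases}
\end{equation}
for a mass distribution $\rho$ and a velocity $v$ on $\R\times(0,\infty)$. The data are an initial distribution $\rho_0$, which belongs to the set $\mathcal{P}(\R)$ of Borel probability measures, and an initial velocity $v_0$. The model goes back to Zel'dovich's work in cosmology \cite{Zeldovich}. Each particle keeps its velocity until it meets others, and particles that meet travel on together with their total momentum unchanged.

Weak solutions of \eqref{SPS} were constructed by E, Rykov and Sinai \cite{ERS} and by Brenier and Grenier \cite{BG}. Dermoune \cite{Dermoune} expressed the collision rule as a conditional expectation; see also Moutsinga \cite{Moutsinga}. In the form studied by Hynd \cite{Hynd}, the problem is to find an absolutely continuous $X:[0,\infty)\to L^2(\rho_0)$ that solves the {\it sticky particle flow equation}
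\begin{equation}\label{Flow}
\dot X(t)=\E_{\rho_0}[v_0|X(t)]\quad\text{for a.e. }t\ge 0,\qquad X(0)=\id.
\end{equation}
The value $X(y,t)$ of $X(t)$ at $y$ is the location at time $t$ of the particle labeled by its starting point $y$. The main theorem of \cite{Hynd} is the following.

\begin{thm}\label{Main}
Let $\rho_0\in\mathcal{P}(\R)$ have finite second moment, and let $v_0:\R\to\R$ be absolutely continuous. Then \eqref{Flow} has a Lipschitz continuous solution $X:[0,\infty)\to L^2(\rho_0)$ for which the following hold.
\begin{enumerate}[(i)]
\item For all $0\le s\le t$ outside a Lebesgue null set of times,
$$
\int_\R\frac12\dot X(t)^2d\rho_0\le\int_\R\frac12\dot X(s)^2d\rho_0\le\int_\R\frac12v_0^2d\rho_0.
$$
\item If $t\ge0$ and $y\le z$ belong to $\supp(\rho_0)$, then
$$
0\le X(z,t)-X(y,t)\le z-y+t\int_y^z|v_0'(x)|dx.
$$
\item If $0<s\le t$ and $y,z\in\supp(\rho_0)$, then
$$
\frac1t|X(y,t)-X(z,t)|\le\frac1s|X(y,s)-X(z,s)|.
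$$
\end{enumerate}
\end{thm}

\begin{rem}\label{Growth}
As in \cite{Hynd}, absolute continuity is meant on the whole line. In particular, the variation of $v_0$ is at most $1$ on every interval of some fixed length. Hence $v_0$ and
$$
V(x):=\int_0^x|v_0'(r)|dr
$$
have at most linear growth, and both belong to $L^2(\rho_0)$. Weaker hypotheses are discussed in Remark \ref{Extensions}.
\end{rem}

The theorem yields a weak solution of the SPS with $\rho_t=X(t)_\#\rho_0$; see Section 4.2 of \cite{Hynd}. Later work on \eqref{Flow}, including uniqueness, is due to Suder and Tudorascu \cite{ST} and to Hynd and Kim \cite{HK}.

We will obtain the solution from the known formula
\begin{equation}\label{Formula}
X(t)=P(\id+tv_0),
\end{equation}
where $P$ is the projection of $L^2(\rho_0)$ onto the cone $\K$ of nondecreasing functions. This formula originates with Shnirelman \cite{Shnirelman} and was established in general by Natile and Savar\'e \cite{NS}. Both \cite{Hynd} and \cite{NS} analyze the collisions of finitely many particles and then pass to a limit, by compactness in the first case and by the stability of differential inclusions in the second. The closest work to ours, and the shortest earlier route to \eqref{Flow} that we know, is that of Cavalletti, Sedjro and Westdickenberg \cite{CSW}. They start from \eqref{Formula} and identify $\dot X$ by means of Haraux's theorem on derivatives of projections, the tangent cones of $\K$ and the level sets of $X(t)$. The estimates $(ii)$ and $(iii)$ are not part of their existence theorem.

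Our approach is to prove these estimates first. Both are special cases of the {\it comparison principle}
\begin{equation}\label{Comparison}
g-f\in\K\quad\Longrightarrow\quad Pg-Pf\in\K.
\end{equation}
Once $(iii)$ is known, the flow equation follows by equating a left and a right derivative. So we need neither particle systems nor the differentiability theory of projections.

In the language of Isac and N\'emeth \cite{IN}, \eqref{Comparison} says that $P$ is isotone for the order defined by $\K$. For nondecreasing vectors in $\R^n$, it was proved by N\'emeth and N\'emeth \cite{NN}; see also \cite{GJNN}. Our contribution is a direct proof of \eqref{Comparison} for an arbitrary measure $\rho_0$, and the observation that Theorem \ref{Main} reduces to it.

Section \ref{Prelim} lists the textbook facts that we use without proof. Section \ref{Monotone} establishes two properties of $P$, and Section \ref{Existence} deduces Theorem \ref{Main}.

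%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{Prelim}

\subsection{Hilbert space facts}
Let $\K$ consist of the elements of $L^2(\rho_0)$ which are nondecreasing on some set of full $\rho_0$ measure. This is a convex cone which contains the constants. It is closed, since a sequence converging in $L^2(\rho_0)$ has a subsequence converging almost everywhere. Each $f\in L^2(\rho_0)$ therefore has a unique nearest point $Pf\in\K$. As for any closed convex cone, $P$ is $1$-Lipschitz, $P(af)=aPf$ for $a>0$, and
\begin{equation}\label{VI}
\int_\R(f-Pf)\,h\,d\rho_0\le0\quad\text{whenever}\quad Pf+h\in\K.
\end{equation}
We will also use that a Lipschitz curve in a Hilbert space is differentiable in norm at almost every time (see the appendix of \cite{Brezis}).

\subsection{Conditional expectation}
For Borel $Y:\R\to\R$, the operator $\E_{\rho_0}[\,\cdot\,|Y]$ is the orthogonal projection of $L^2(\rho_0)$ onto the closed subspace of its elements of the form $\phi(Y)$ with $\phi$ Borel. Those with $\phi$ Lipschitz are dense in this subspace, because Lipschitz functions are dense in $L^2(Y_\#\rho_0)$. If $Z$ agrees almost everywhere with a Borel function of $Y$, the corresponding subspaces are nested, and so
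\begin{equation}\label{Tower}
\E_{\rho_0}\big[\E_{\rho_0}[f|Y]\,\big|\,Z\big]=\E_{\rho_0}[f|Z].
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The monotone projection}\label{Monotone}

\subsection{An averaging property}
The first property is classical in isotonic regression \cite{Brunk}. The argument below also appears in \cite{CSW}.

\begin{lem}\label{Averaging}
If $f\in L^2(\rho_0)$ and $u=Pf$, then $u=\E_{\rho_0}[f|u]$.
\end{lem}
\begin{proof}
When $\phi$ is $1$-Lipschitz, both maps $r\mapsto r\pm\phi(r)$ are nondecreasing, so $u\pm\phi(u)\in\K$. By \eqref{VI}, $f-u$ is orthogonal to $\phi(u)$. By scaling and density, it is orthogonal to every square integrable function of $u$.
\end{proof}

\subsection{The comparison principle}
We will add two variational inequalities tested with a truncation, as is customary for obstacle problems \cite{KS}. The truncation that works here is the median of three functions.

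\begin{prop}\label{ComparisonProp}
If $f,g\in L^2(\rho_0)$ and $g-f\in\K$, then $Pg-Pf\in\K$.
\end{prop}
\begin{proof}
1. Put $u=Pf$, $w=Pg$ and $k=g-f$, and let $A$ be a set of full measure on which all three are nondecreasing. Fix a rational $\lambda$ with $\inf_Au<\lambda<\sup_Au$. The sets $A\cap\{u<\lambda\}$ and $A\cap\{u>\lambda\}$ are nonempty, and the first lies to the left of the second. So there is $c=c(\lambda)\in\R$ with $k\le c$ on the first set and $k\ge c$ on the second. We claim that
\begin{equation}\label{Between}
u=\textup{median}\{u,\,w-c,\,\lambda\}\quad\rho_0\text{ a.e.}
\end{equation}

Call this median $m$ and set $h=u-m$. The median, maximum and minimum of three numbers are nondecreasing in each argument, and they add up to the sum of the three numbers. Therefore
$$
u-h=m\quad\text{and}\quad w+h=\max\{u,w-c,\lambda\}+\min\{u,w-c,\lambda\}+c-\lambda
$$
both belong to $\K$. Adding \eqref{VI} for the pair $f,-h$ to \eqref{VI} for the pair $g,h$ gives
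\begin{equation}\label{Sum}
\int_\R\big[(k-c)+\big(u-(w-c)\big)\big]\,h\,d\rho_0\le0.
\end{equation}
At a point of $A$ where $h>0$, we have $u>\lambda$ and $u>w-c$, so the bracket is positive. Where $h<0$, we have $u<\lambda$ and $u<w-c$, so the bracket is negative. Thus \eqref{Sum} forces $h=0$ almost everywhere, which is \eqref{Between}.

2. Remove countably many null sets from $A$, so that \eqref{Between} holds throughout $A$ for each such $\lambda$. Let $y<z$ be points of $A$. If $u(y)=u(z)$, then $w(y)-u(y)\le w(z)-u(z)$ because $w$ is nondecreasing. Otherwise, choose a rational $\lambda$ with $u(y)<\lambda<u(z)$. By \eqref{Between}, $u$ lies between $\lambda$ and $w-c$ at both points, and hence
\[
w(y)-u(y)\le c\le w(z)-u(z).\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence theory}\label{Existence}
We now show that \eqref{Formula} has all the required properties. From \cite{Hynd} we borrow the idea of using $(iii)$ to write later positions as functions of earlier ones, and the resulting proof of $(i)$.

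\begin{proof}[Proof of Theorem \ref{Main}]
Set $X(t)=P(\id+tv_0)$ for $t\ge0$, and write $S=\supp(\rho_0)$. As $\id\in\K$, we have $X(0)=\id$. As $P$ is Lipschitz, so is $X:[0,\infty)\to L^2(\rho_0)$.

\medskip
\underline{Part $(ii)$}. Fix $t\ge0$ and let $W=\id+tV$, with $V$ as in Remark \ref{Growth}. Both $W$ and $W-(\id+tv_0)=t(V-v_0)$ belong to $\K$. Since $PW=W$, Proposition \ref{ComparisonProp} gives $W-X(t)\in\K$. Thus
$$
0\le X(z,t)-X(y,t)\le W(z)-W(y)=z-y+t\int_y^z|v_0'(x)|dx
$$
for all $y\le z$ in a subset of $S$ of full measure. Such a subset is dense in $S$, and $W$ is continuous. So $X(t)$ extends from this subset to a continuous function on $S$ which satisfies the same inequalities. We use this representative of $X(t)$ from now on.

\medskip
\underline{Part $(iii)$}. For $0<s\le t$, Proposition \ref{ComparisonProp} and the homogeneity of $P$ give
$$
\frac{X(s)}{s}-\frac{X(t)}{t}=P\Big(\frac{\id}{s}+v_0\Big)-P\Big(\frac{\id}{t}+v_0\Big)\in\K.
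$$
By continuity, this function is nondecreasing on all of $S$. That is, for $y\le z$ in $S$,
$$
0\le\frac{X(z,t)-X(y,t)}{t}\le\frac{X(z,s)-X(y,s)}{s}.
$$

\medskip
\underline{The flow equation}. Write $\E_t=\E_{\rho_0}[\,\cdot\,|X(t)]$ and let $0<s\le t$. By $(iii)$, the assignment $X(y,s)\mapsto X(y,t)$ for $y\in S$ is well defined and Lipschitz, so it extends to a Lipschitz function on $\R$. Hence $X(t)$ is a Borel function of $X(s)$, which implies $\E_sX(t)=X(t)$ and, by \eqref{Tower}, $\E_t\E_s=\E_t$. We also have $X(s)=\E_s(\id+sv_0)$ by Lemma \ref{Averaging}. Consequently, for all $s,t>0$,
\begin{equation}\label{TwoSides}
\E_tX(s)=
\begin{cases}
\E_t\id+s\,\E_tv_0,& s\le t,\\
X(s),& s\ge t.
\end{cases}
\end{equation}
Now fix a time $t>0$ at which $X$ is differentiable; almost every time is of this kind. Since $\E_t$ is a bounded linear operator, $s\mapsto\E_tX(s)$ is differentiable at $s=t$. According to \eqref{TwoSides}, its left derivative there is $\E_tv_0$ and its right derivative is $\dot X(t)$. This proves \eqref{Flow}.

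\medskip
\underline{Part $(i)$}. If $X$ is differentiable at the times $0<s\le t$, then
$$
\dot X(s)=\E_sv_0\quad\text{and}\quad\dot X(t)=\E_t\E_sv_0=\E_t\dot X(s).
$$
Both inequalities follow, as orthogonal projections do not increase the norm.
\end{proof}

\begin{rem}\label{Extensions}
The same proof gives slightly more.
\begin{enumerate}[(a)]
\item We may replace $|v_0'|$ with $\max\{v_0',0\}$ in the definition of $V$, and therefore in $(ii)$, because $V$ and $V-v_0$ remain nondecreasing.

\item The theorem holds if $v_0\in L^2(\rho_0)$ is only locally absolutely continuous. In this case $W$ need not be square integrable, but the proof of Proposition \ref{ComparisonProp} still applies with $g=w=W$. Indeed, $m$ lies between $u$ and $\lambda$, so $m\in\K$, and \eqref{Sum} is then just \eqref{VI} for the pair $f,-h$.

\item For an arbitrary $v_0\in L^2(\rho_0)$, omit part $(ii)$. We then obtain $(iii)$ for $y,z$ in a set of full measure depending on $s$ and $t$, and this suffices for the proofs of \eqref{Flow} and $(i)$.
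\end{enumerate}
\end{rem}

\end{document}
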